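# Equivariant Bökstedt periodicity at odd primes: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Gotliboym, Klang and Wisdom state a description of the ring $\pi_*^{C_p}\mathrm{ETHH}(H\underline{\mathbb F}_p)$ for odd primes $p$. We show that this description is false for every odd $p$, both multiplicatively and additively. We then determine the ring. The proof uses Bökstedt's classical calculations, the action of $\mathrm{Aut}(C_p)$, and one Künneth spectral sequence, which collapses.

## 1. Introduction

Let $p$ be an odd prime, $G=C_p$ and $k=\mathbb F_p$. We identify ordinary rings with their Eilenberg–Mac Lane spectra. Let $R=H\underline k$ be the Eilenberg–Mac Lane $G$-spectrum of the constant Green functor. Let
$$T=\mathrm{ETHH}(R)$$
be its equivariant topological Hochschild homology [CGK], regarded as a $G$-spectrum. It is the cyclic bar construction of $R$ in genuine $G$-spectra, and it is a $G$-$\mathbb E_\infty$-ring.

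### Previous results

Bökstedt [B] proved that $\pi_*\mathrm{THH}(k)=k[b]$ with $|b|=2$. At the prime $2$, Adamyk, Gerhardt, Hess, Klang and Kong [AGHKK, Theorem 5.2.2] determined the equivariant homotopy type. In the form quoted in [CGKW, §5], with $\rho$ the real regular representation, their result is
$$\mathrm{ETHH}(H\underline{\mathbb F}_2)\simeq\bigoplus_{j\ge0}\big(\Sigma^{2j\rho}H\underline{\mathbb F}_2\oplus\Sigma^{2j\rho+2}H\underline{\mathbb F}_2\big).\tag{1}$$

For odd $p$, the only computation I know is that of Chan, Gotliboym, Klang and Wisdom [CGKW]. Put
$$\mathcal C^\Phi=\Gamma[\alpha]\otimes k[b,c]\otimes\Lambda[d,e],\qquad |\alpha|=|b|=|c|=2,\quad |d|=1,\quad |e|=3.$$
Let $\mathcal C\subset\mathcal C^\Phi$ be the subring generated by $b$ and all monomials divisible by $e$ or by a divided power $\gamma_n(\alpha)$ with $n\ge1$. Their main theorem asserts that $\pi_*^GT\cong\mathcal C$. Their second theorem asserts that $\pi_*\Phi^GT\cong\mathcal C^\Phi$, where $\Phi^G$ denotes geometric fixed points.

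### What is new

**The main theorem of [CGKW] is false as stated, so no proof of it can be given.** We disprove it and prove a corrected theorem of the same scope: the whole graded ring, at every odd prime.

**Theorem 1.** *For every odd prime $p$, the rings $\pi_*^GT$ and $\mathcal C$ are not isomorphic.*

To state the correct answer, put
$$Q=k[a,c,w]/(a^p-c^{p-1}w),\qquad M=\bigoplus_{s\ge0}(Q/c^{p-2})\,e_s,$$
where $|a|=|c|=|w|=2$ and $|e_s|=2ps+3$. Make $Q\oplus M$ a ring by setting $M\cdot M=0$.

**Theorem 2.** *Let $p$ be an odd prime.*

1. *There is an isomorphism of graded rings*
$$\pi_*\Phi^GT\cong\Lambda[d]\otimes(Q\oplus M),\qquad |d|=1.$$
2. *The ring map $\pi_*^GT\to\pi_*\Phi^GT$ is injective. Its image is spanned by $\Lambda[d]\otimes M$ and the monomials*
$$d^\epsilon a^iw^jc^l\qquad\text{with}\qquad l+\epsilon\le(p-1)j,$$
*where $\epsilon\in\{0,1\}$, $0\le i<p$ and $j,l\ge0$.*

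It follows that $\mathcal C$ has the right dimension in degrees at most $2p-2$ and is too large in every higher degree (Corollary 7). We also obtain the odd-primary analogue of (1) (Corollary 8).

The error in [CGKW] is in §5.1, in the asserted multiplicative splitting $\Phi^GR\simeq k\wedge S^1_+\wedge(\Omega S^3)_+$. An algebra map $k\wedge S^1_+\to\Phi^GR$ is deduced there from intrinsic formality of its source. But intrinsic formality compares algebras with the same homology, and does not provide maps into other algebras. By Theorem 2, the two sides have different THH, so they are not equivalent even as associative ring spectra. This does not concern the results of [CGKW] on cobordism spectra.

We follow [CGKW] in using the Tate square and a comparison with $H\underline{\mathbb Z}$. The ring in Lemma 3 also appears there, and we give it a direct proof. We assume none of their computations, and we need no formality theorems, $\mathbb E_2$-splittings or free loop spaces.

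## 2. Standard facts and notation

**Bökstedt's calculations** ([B]; see also [AR, §5]). Put
$$B=\mathrm{THH}(k),\qquad W=\mathrm{THH}(\mathbb Z)\otimes_{\mathbb Z}k.$$
We have $\pi_0\mathrm{THH}(\mathbb Z)=\mathbb Z$. For $n\ge1$, we have $\pi_{2n-1}\mathrm{THH}(\mathbb Z)=\mathbb Z/n$ and $\pi_{2n}\mathrm{THH}(\mathbb Z)=0$. Moreover,
$$\pi_*B=k[b],\qquad \pi_*W=\Lambda[\lambda]\otimes k[\mu],\qquad |\lambda|=2p-1,\quad|\mu|=2p.$$
The class $\lambda$ is the reduction of a generator of $\pi_{2p-1}\mathrm{THH}(\mathbb Z)$. The map $W\to B$ sends $\lambda$ to $0$ and $\mu$ to $b^p$.

**The Tate square** [GM]. Inflation, geometric fixed points, and passage to the underlying spectrum with $G$-action are symmetric monoidal and preserve colimits. They therefore commute with THH. Put
$$A=\Phi^GR,\qquad Z=\Phi^GH\underline{\mathbb Z},\qquad X=\mathrm{THH}(Z).$$
Then $\Phi^GT=\mathrm{THH}(A)$, and we write $\Pi$ for its homotopy ring. The ring map $\inf k\to R$ induces $\inf B\to T$, which is an underlying equivalence. So the Tate square of $T$ is a pullback of $\mathbb E_\infty$-rings
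$$\begin{array}{ccc}T^G&\longrightarrow&\mathrm{THH}(A)\\ \downarrow&&\ \ \downarrow q\\ B^{hG}&\longrightarrow&B^{tG},\end{array}\tag{2}$$
where $G$ acts trivially on $B$. By naturality, $q$ restricts to the canonical maps $B\to B^{tG}$ and $A\to k^{tG}\to B^{tG}$.

**Coefficients.** The fibre of $Z\to\mathbb Z^{tG}$ is that of $\mathbb Z\to\mathbb Z^{hG}$, so it lies in degrees at most $-2$. Since $Z$ is connective, $Z=\tau_{\ge0}\mathbb Z^{tG}$. Likewise $A=\tau_{\ge0}k^{tG}$. Since $R$ is the cofibre of $p$ on $H\underline{\mathbb Z}$, we also have $A=Z\otimes_{\mathbb Z}k$. The Tate cohomology of $G$ now gives
$$\pi_*Z=k[c],\qquad\pi_*A=\Lambda[d]\otimes k[c],\qquad \pi_*k^{tG}=\Lambda[d]\otimes k[c^{\pm1}].$$
Here $|c|=2$, and $d\in\pi_1A$ has boundary $1\in\pi_0Z$. The ring $\pi_*k^{hG}$ is the part of $\pi_*k^{tG}$ in degrees at most $0$.

The powers of $b$ give an equivalence of $k$-modules $B\simeq\prod_{n\ge0}\Sigma^{2n}k$. Both $(-)^{hG}$ and $(-)^{tG}$ preserve this product, because the connectivities tend to infinity. Thus $\pi_*B^{hG}$ and $\pi_*B^{tG}$ are the graded $b$-adic completions of $(\pi_*k^{hG})[b]$ and $(\pi_*k^{tG})[b]$. With $u=b/c$, this reads
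$$\pi_*B^{tG}=\Lambda[d]\otimes k[[u]][c^{\pm1}],\qquad 
\pi_{2n+\epsilon}B^{hG}=d^\epsilon c^n\,u^{n+\epsilon}k[[u]],\tag{3}$$
for $n\ge0$ and $\epsilon\in\{0,1\}$.

## 3. Proof of Theorem 1

This section is independent of the computation that follows it.

The restriction $\pi_*^GT\to\pi_*B=k[b]$ is surjective, because of the map $\inf B\to T$. We exhibit a non-nilpotent element of its kernel.

Let $N(b)\colon S^{2\rho}\to T$ be the multiplicative norm of $b$ [HHR]. Its underlying class is $b^p$. Define $\nu\in\pi_2^GT$ by restricting to the fixed sphere:
$$\nu\colon S^2\hookrightarrow S^{2\rho}\xrightarrow{N(b)}T.$$
The underlying inclusion $S^2\to S^{2p}$ is null, so $\nu$ restricts to zero.

Let $j\ge1$, and consider the map of spectra with $G$-action
$$S^{2j\rho}\xrightarrow{N(b)^j}B\longrightarrow\Sigma^{2pj}k,$$
where the second map is the projection onto the factor of $b^{pj}$. The composite is a Borel cohomology class that restricts to a generator on the underlying sphere. It is therefore a Thom class.

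Its restriction to $S^{2j}$ is, up to a unit, the Euler class of $j$ copies of the sum of the nontrivial complex characters of $G$. If $y$ generates $H^2(BG;k)$, this Euler class is
$$\big((p-1)!\,y^{p-1}\big)^j\ne0.$$
Hence $\nu^j\neq0$ for all $j$.

In $\mathcal C$, the monomials divisible by $e$ or by some $\gamma_n(\alpha)$ with $n\geq1$ span an ideal $I$. All elements of $I$ are nilpotent, since $e^2=0=\gamma_n(\alpha)^p$. Also $\mathcal C/I=k[b]$. Any surjective ring map $\mathcal C\to k[b]$ kills $I$, so it induces a surjective, hence injective, endomorphism of $k[b]$. Its kernel is therefore $I$, and contains no non-nilpotent element. Thus $\mathcal C\not\cong\pi_*^GT$. ∎

## 4. Proof of Theorem 2

THH preserves pushouts of $\mathbb E_\infty$-rings, and $A=Z\otimes_{\mathbb Z}k$. Therefore
$$\mathrm{THH}(A)=X\otimes_{\mathrm{THH}(\mathbb Z)}B=(X\otimes_{\mathbb Z}k)\otimes_WB.\tag{4}$$
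We compute the right-hand side.

The group $\mathrm{Aut}(G)=k^\times$ acts on $\mathbb Z^{tG}$, hence on $Z$, by automorphisms of $\mathbb E_\infty$-$\mathbb Z$-algebras. It thus acts on (4), trivially on $W$ and $B$. Its order is prime to $p$, so its representations over $k$ split into eigenspaces.

Say that a class has *weight* $m\in\mathbb Z/(p-1)$ if each $\zeta\in k^\times$ multiplies it by $\zeta^m$. The class $c$ has weight $1$, since $\pi_2Z=\widehat H^{-2}(G;\mathbb Z)=G$. The classes $b$ and $d$ have weight $0$.

### Step 1. The integral case

**Lemma 3.** *We have $\pi_*X=k[c,w]\otimes\Lambda[e]$, where $w$ has degree $2$ and weight $0$, and $e$ has degree $3$ and weight $1$.*

*Proof.* The truncation $k=\pi_0Z$ is the cofibre of $c$ on $Z$. So $k\otimes_Zk$ has just two homotopy groups, $\pi_0=k$ and $\pi_3\cong\pi_2Z$. Put
$$\bar X=X\otimes_Zk=(k\otimes_Zk)\otimes_{k\otimes_{\mathbb S} k}k.$$
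Base change of the Postnikov sequence $\Sigma^3k\to k\otimes_Zk\to k$ gives a cofibre sequence of $\bar X$-modules
$$\Sigma^3B\to\bar X\to B.$$
The class $b$ lifts uniquely to a class $w\in\pi_2\bar X$. So the ring map $\pi_*\bar X\to k[b]$ is onto, and $\pi_*\bar X=k[w]\otimes\Lambda[e]$ with the stated degrees and weights.

Now use the cofibre sequence $\Sigma^2X\xrightarrow{c}X\to\bar X$. The class $w$ lifts to $X$ because $\pi_{-1}X=0$. The class $e$ lifts because $c\colon\pi_0X=k\to\pi_2X$ is injective, $Z$ being a retract of $X$. Choose lifts of the same weights.

It follows that $\pi_*X\to\pi_*\bar X$ is onto. Hence $c$ is a non-zero-divisor in $\pi_*X$, with quotient $k[w]\otimes\Lambda[e]$. The lemma follows by induction on degree. ∎

Since $A$ is a free $Z$-module on $1$ and $d$, we obtain
$$\pi_*(X\otimes_{\mathbb Z}k)=\pi_*(X\otimes_ZA)=k[c,w]\otimes\Lambda[d,e].$$

### Step 2. Two relations

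**Lemma 4.** *After rescaling $e$, the map $\pi_*W\to\pi_*(X\otimes_{\mathbb Z}k)$ is given by*
$$\lambda\mapsto c^{p-2}e,\qquad \mu\mapsto\kappa_0w^p+\kappa_1c^{p-1}w+\kappa_2\,dc^{p-2}e$$
*for some $\kappa_0,\kappa_1,\kappa_2\in k$.*

*Proof.* Both images have weight $0$. The three displayed monomials span the weight $0$ part in degree $2p$, which gives the formula for $\mu$.

The weight $0$ part of $\pi_{2p-1}X$ is spanned by $c^{p-2}e$. So it remains to show that $\pi_{2p-1}\mathrm{THH}(\mathbb Z)\to\pi_{2p-1}X$ is nonzero. The composite
$$\mathrm{THH}(\mathbb Z)\to X=\Phi^G\mathrm{ETHH}(H\underline{\mathbb Z})\to\mathrm{THH}(\mathbb Z)^{tG}$$
is the canonical map $E\to E^{tG}$ for a spectrum $E$ with trivial action, and this map is natural in $E$. Being a $\mathbb Z$-module, $\mathrm{THH}(\mathbb Z)$ splits into Eilenberg–Mac Lane spectra, so it has $\Sigma^{2p-1}k$ as a retract. Finally, $k\to k^{tG}$ is injective on $\pi_0$. ∎

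In $\pi_*B$, the classes $\lambda$ and $\mu$ map to $0$ and $b^p$. So (4) gives two relations in $\Pi$:
$$c^{p-2}e=0,\qquad b^p=\kappa_0w^p+\kappa_1c^{p-1}w.\tag{5}$$

**Lemma 5.** *We have $\kappa_1\ne0$. With $a=(b-\kappa_0w)/\kappa_1$, the second relation in (5) becomes $a^p=c^{p-1}w$, and so defines a ring map $Q\to\Pi$. There is a power series $z\in k[[u]]$ of order exactly one such that*
$$q(a^iw^jc^l)=c^{\,i+j+l}\,z^{\,i+pj}.\tag{6}$$
*In particular, $q$ embeds $Q$ in the domain $k[[u]][c^{\pm1}]$.*

*Proof.* The augmentation $X\to Z$ kills $w$, since $w$ has weight $0$ and $\pi_2Z$ has weight $1$. These weights differ because $p$ is odd.

The map $\mathrm{THH}(\mathbb Z)\to\tau_{\le2}B$ factors through $\tau_{\le2}\mathrm{THH}(\mathbb Z)=\mathbb Z$, that is, through the augmentation. By naturality, the map $X\to B^{tG}\to(\tau_{\le2}B)^{tG}$ therefore factors as
$$X\to Z\to\mathbb Z^{tG}\to(\tau_{\le2}B)^{tG}.$$
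So it kills $w$, which means that $q(w)=c\,\omega$ with $\omega\in u^2k[[u]]$.

Applying $q$ to (5) gives $u^p=\kappa_0\omega^p+\kappa_1\omega$. Since $\omega^p$ has order at least $2p$, we must have $\kappa_1\ne0$. As $\kappa_i^p=\kappa_i$, the relation can be rewritten as $a^p=c^{p-1}w$.

Now $q(a)=cz$, where $z=(u-\kappa_0\omega)/\kappa_1$ has order one. The relation then gives $q(w)=cz^p$, which proves (6).

The monomials $a^iw^jc^l$ with $i<p$ form a basis of $Q$. In a fixed degree their images have distinct orders $i+pj$, so they are linearly independent. ∎

### Step 3. Splitting off $d$

Put $\bar\Pi=\Pi/d\Pi$. The map $q$ induces $\bar\Pi\to k[[u]][c^{\pm1}]$. So Lemma 5 shows that
$$Q\to\bar\Pi\ \text{ is injective.}\tag{7}$$

**Lemma 6.** *The projection $\Pi\to\bar\Pi$ has a ring section, which induces an isomorphism $\Lambda[d]\otimes\bar\Pi\cong\Pi$.*

*Proof.* Let $D=\mathbb S\oplus\Sigma\mathbb S$ be the trivial square-zero extension of the sphere spectrum. The square-zero extension $\mathbb Z/p^2\to k$ is classified by a map of $\mathbb E_\infty$-$\mathbb Z$-algebras
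$$k\to k\oplus\Sigma k=k\otimes D$$
whose components are the identity and the Bockstein [L, §7.4.1]. Tensoring over $\mathbb Z$ with $Z$ gives $A\to A\otimes D$. Using the augmentation $\mathrm{THH}(D)\to D$, this extends to a ring map
$$\mathrm{THH}(A)\to\mathrm{THH}(A)\otimes\mathrm{THH}(D)\to\mathrm{THH}(A)\otimes D.$$
On homotopy it is a ring map
$$\Pi\to\Lambda[\delta]\otimes\Pi,\qquad x\mapsto x+\delta\,\beta(x),\qquad|\delta|=1.$$
Here $\beta$ is a graded derivation extending the Bockstein of $A=Z/p$. Choose the sign of $\delta$ so that $\beta(d)=1$.

We now use the familiar slice argument for derivations. Substituting $\delta=-d$ gives a ring endomorphism $x\mapsto x-d\beta(x)$ of $\Pi$. It kills $d$ and is the identity modulo $d$, so it defines a ring section $\bar\Pi\to\Pi$.

If $dx=0$, then $0=\beta(dx)=x-d\beta(x)$, so $x\in d\Pi$. Thus multiplication by $d$ is an isomorphism $\bar\Pi\to d\Pi$, and the lemma follows. ∎

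### Step 4. The geometric fixed points

The Künneth spectral sequence [EKMM, IV.4.1] for (4) is the first-quadrant spectral sequence
$$E^2=\mathrm{Tor}^{\pi_*W}\big(k[c,w]\otimes\Lambda[d,e],\ k[b]\big)\ \Longrightarrow\ \Pi.$$
It is natural in both $W$-modules. Hence it respects weights and is linear over $k[b,c,w]\otimes\Lambda[d]$.

**The $E^2$-page.** The ring $(\pi_*W)[b]/(b^p-\mu)=\Lambda[\lambda]\otimes k[b]$ is free over $\pi_*W$. Repeated multiplication by $\lambda$ on it is a free resolution of $k[b]$. By Lemma 4, $E^2$ is therefore the homology of
$$\cdots\xrightarrow{c^{p-2}e}L\xrightarrow{c^{p-2}e}L,\qquad L=\big(k[c,w]\otimes\Lambda[d,e]\big)[b]/(b^p-\mu).$$
The $s$-th copy of $L$ is shifted in total degree by $2ps$.

The module $L$ is free over $k[c,w]\otimes\Lambda[d,e]$. So the kernel of $c^{p-2}e$ is $eL$, which is free of rank one over $L/eL=\Lambda[d]\otimes Q$. The homology is thus
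$$H_0=\Lambda[d]\otimes\big(Q\oplus(Q/c^{p-2})e\big),\qquad H_s=\Lambda[d]\otimes(Q/c^{p-2})e\quad(s>0).$$
Write $e_s$ for the class of $e$ in $H_s$. It has total degree $2ps+3$ and weight $1$. As a module,
$$E^2=\Lambda[d]\otimes(Q\oplus M).$$
Note that $Q$ lies in even degrees and $M$ in odd degrees.

**Collapse.** Suppose some differential is nonzero, and let $n+1$ be the least total degree in which one originates. The module generators are $1$ and the odd classes $e_s$. So every class of positive even degree is a sum of multiples of classes of lower degree. By minimality, $n+1$ is odd.

Write $P$ for Poincaré series in $t$. The lowest term of $P(E^2)-P(\Pi)$ is a positive multiple of $t^n$. Dividing by $1+t$ and using Lemma 6, the same holds for $P(Q\oplus M)-P(\bar\Pi)$. Since $n$ is even, this says that $\dim\bar\Pi_n<\dim Q_n$, contradicting (7).

So $E^2=E^\infty$. Consequently $P(\bar\Pi)=P(Q\oplus M)$, and by (7) the even part of $\bar\Pi$ is $Q$.

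**Products.** Lift each $e_s$ to a class of weight $1$ in $\Pi$. Together with $1$, these lifts generate $\Pi$ over $\Lambda[d]\otimes Q$. So they generate $\bar\Pi_{\rm odd}$ over $Q$.

The product $c^{p-2}e_s$ has odd degree and weight $0$. The odd part of $E^\infty$ is $dQ\oplus M$, with $dQ$ in filtration zero. Since $a$ and $w$ have weight $0$, the module $M$ contains only the weights $1,\dots,p-2$. Hence $c^{p-2}e_s$ lies in $dQ$, and vanishes in $\bar\Pi$.

We obtain a surjection of $Q$-modules $M\to\bar\Pi_{\rm odd}$, which is bijective by the dimension count. Finally, a product of two odd elements of $\bar\Pi$ has square zero and lies in the domain $Q$, so it is zero.

Thus $\bar\Pi=Q\oplus M$ as a ring, and Lemma 6 gives part 1 of Theorem 2. Since $\Pi_1=kd$, we have $d\Pi_1=0$. So the section in Lemma 6 fixes the degree $2$ classes $a,c,w$, and formula (6) holds under this identification.

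### Step 5. The fixed points

The map $\pi_*B^{hG}\to\pi_*B^{tG}$ is injective. Its cokernel has as a basis the monomials
$$d^\epsilon c^lb^m\qquad\text{with }\ \epsilon\in\{0,1\},\quad l,m\ge0,\quad l+\epsilon>0.\tag{8}$$
These all lie in the image of $q$. So the boundary maps in the Mayer–Vietoris sequence of (2) vanish, and
$$\pi_*^GT=q^{-1}(\pi_*B^{hG})\subset\Pi.$$

The map $q$ kills $\Lambda[d]\otimes M$, because $c^{p-2}M=0$ and $q(c)$ is a unit.

Consider a basis monomial $d^\epsilon a^iw^jc^l$ of $\Lambda[d]\otimes Q$, with $i<p$. By (3) and (6), its image lies in $\pi_*B^{hG}$ exactly when
$$i+pj\ge i+j+l+\epsilon,\qquad\text{that is,}\qquad l+\epsilon\le(p-1)j.$$
Distinct basis monomials of the same degree have images of distinct orders in $u$. So a linear combination of them maps into $\pi_*B^{hG}$ exactly when each of its terms does. This proves part 2. ∎

## 5. Consequences

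**Corollary 7.** *We have*
$$P(\pi_*^GT)=\frac{1-t+2t^3-t^{2p-1}-t^{2p}}{(1-t)(1-t^2)^2},\qquad 
P(\mathcal C)-P(\pi_*^GT)=\frac{t^{2p-1}(1+t)^2}{(1-t^2)^3}.$$
*In particular, $\dim\mathcal C_n>\dim\pi_n^GT$ for every $n\ge2p-1$.*

*Proof.* We have $P(Q)=(1-t^{2p})/(1-t^2)^3$ and $P(M)=t^3(1-t^{2p-4})/(1-t^2)^3$. Hence
$$P(\Pi)=\frac{(1+t)(1+t^3-t^{2p-1}-t^{2p})}{(1-t^2)^3},\qquad\text{whereas}\qquad P(\mathcal C^\Phi)=\frac{(1+t)(1+t^3)}{(1-t^2)^3}.$$
Both $\Pi/\pi_*^GT$ and $\mathcal C^\Phi/\mathcal C$ have the basis (8), whose series is $t/\big((1-t)(1-t^2)\big)$. Subtracting gives both formulas. ∎

For example, when $p=3$ the group $\pi_5^GT$ has dimension $5$, while $\mathcal C_5$ has dimension $6$. As a consistency check, formally putting $p=2$ in the first formula gives $(1+t^3)/(1-t^2)^2$, which is the series obtained from (1).

Let $K$ be the $R$-module with contractible underlying spectrum and $\Phi^GK=A/c^{p-2}$.

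**Corollary 8.** *There is an equivalence of $R$-modules*
$$T\simeq\bigoplus_{j\ge0}\ \bigoplus_{0\le i<p}\Sigma^{2j\rho+2i}R\ \oplus\ \bigoplus_{n\ge0}\big(\Sigma^{2n+3}K\big)^{\oplus(n+1)}.$$

*Proof.* By Theorem 2, $\pi_2^GT$ has basis $a,w$. By (6), $a$ restricts to a unit multiple of $b$ in $\pi_2B$, and $w$ restricts to zero. So the class $\nu$ of §3 is a unit multiple of $w$.

The classes $a^iN(b)^j$ define a map from the first sum to $T$. It is an underlying equivalence, since these classes restrict to unit multiples of $b^{i+pj}$. As $\Phi^GN(b)=\Phi^G\nu$, on $\pi_*\Phi^G$ it is an isomorphism onto $\Lambda[d]\otimes Q$.

The module $\Lambda[d]\otimes M$ is free over $\pi_*A/c^{p-2}$ on the classes $a^iw^je_s$ with $i<p$. Exactly $n+1$ of these lie in degree $2n+3$. Each extends to an $A$-module map $\Sigma^{2n+3}A/c^{p-2}\to\Phi^GT$. Its composite with $q$ is null, because $c$ is invertible in $B^{tG}$. By the Tate square, it therefore comes from an $R$-module map $\Sigma^{2n+3}K\to T$.

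The sum of all these maps is an equivalence on underlying spectra and on geometric fixed points. It is therefore an equivalence. ∎
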